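\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal pinching of minimal three-manifolds in spheres]
{Optimal Ricci and normal curvature pinching of three-dimensional minimal submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete three-dimensional minimal submanifold of a unit sphere, of any
codimension, with Ricci curvature at least $3/4$ is totally geodesic or is the Veronese
submanifold of $\mathbb{S}^8(1)$. The same holds if $|h(u,u)|^2\le1/2$ for all unit vectors $u$,
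where $h$ is the second fundamental form. These are the optimal constants in the pinching
problems of Ejiri and of Gauchman in dimension three. Both results follow from an integral
inequality of Simons type, whose equality cases are the parallel submanifolds,
Cartan's minimal hypersurface and the link of the complex quadric cone in $\mathbb{C}^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Lagrangian submanifolds of the nearly K\"ahler $\mathbb{S}^6(1)$ are three-dimensional and minimal
\cite{E2}, and they satisfy stronger pinching theorems than those known for general minimal
submanifolds. For example, Anti\'c, Djori\'c and Vrancken \cite{ADV} showed that a compact one with
$\Ric\ge\frac34$ is totally geodesic. Hu, Yin and Yin \cite{HYY} asked which compact Lagrangian
submanifold is the least curved after the totally geodesic one, and characterized the Berger sphere
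of Dillen, Verstraelen and Vrancken \cite{DVV} by an integral inequality. Hu, Sun and Yin \cite{HSY}
have since found the sharp scalar and Ricci curvature bounds in the Lagrangian class.

Here we study the same question without the Lagrangian condition and in every codimension. Let
$M^n$ be a connected minimal submanifold immersed in the unit sphere $\mathbb{S}^N(1)$, with
second fundamental form $h$, sectional curvature $K$, Ricci curvature $\Ric$ and scalar curvature
$\tau$. Its largest normal curvature at $p$ is
$$
\Theta(p)=\max\{|h(u,u)|:\ u\in T_pM^n,\ |u|=1\}.
$$
For Lagrangian submanifolds this is the function $\Theta$ of \cite{HYY}.

For the sectional curvature the optimal constant is classical.

\begin{theorem}[\cite{I}]\label{thm:1.1}
If $M^n$ is compact and $K\ge\frac{n}{2(n+1)}$, then $M^n$ is totally geodesic or is the Veronese
submanifold.
\end{theorem}

For the scalar curvature, the constants of Simons \cite{Si}, Chern, do Carmo and Kobayashi \cite{CDK}
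and Li and Li \cite{LL} were recently replaced by the sharp one by Ge, Jia and Li \cite{GJL}.

For the Ricci curvature, Ejiri \cite{E1} classified the compact simply connected $M^n$ with $n\ge4$
and $\Ric\ge n-2$. His constant is optimal for even $n$, and H. Li \cite{Li} improved it for odd
$n\ge5$. In dimension three the following is known.

\begin{theorem}[\cite{Sh}]\label{thm:1.2}
If $M^3$ is compact and $\Ric\ge1$, then $M^3$ is totally geodesic.
\end{theorem}

For the normal curvature, Gauchman proved that $\Theta^2<\frac13$ forces a compact $M^n$ to be totally
geodesic, and he obtained a better constant for odd $n$. For $n=3$ it reads as follows.

\begin{theorem}[\cite{G}]\label{thm:1.3}
If $M^3$ is compact and $\Theta^2\le\frac37$, then $M^3$ is totally geodesic.
\end{theorem}

No example attains the constants in Theorems \ref{thm:1.2} and \ref{thm:1.3}. The Veronese submanifold
$\mathbb{R}P^3\subset\mathbb{S}^8(1)$ has $\Ric=\frac34$ and $\Theta^2=\frac12$. It has been
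characterized by Montiel, Ros and Urbano \cite{MRU}, Xia \cite{X}, and Liu and Yang \cite{LY}, in each case
under a hypothesis on the Gram matrix of the shape operators. In particular, Xia reaches the
bound $\Ric\ge\frac34$ in $\mathbb{S}^8(1)$ when this matrix is a multiple of the identity. This leaves the following
question.

\vskip2mm\noindent
{\bf Problem}. {\it What are the optimal constants in Theorems \ref{thm:1.2} and \ref{thm:1.3}, and
which submanifolds attain them?}
\vskip2mm

One integral inequality settles both cases. Write $\Ric_0$ for the trace-free Ricci tensor and
$\Ric_{\min}$ for the least eigenvalue of $\Ric$. We say that $M^3$ \emph{is} a given model submanifold if,
after an isometry of the ambient space, the immersion is a covering map onto that model.

\vskip2mm\noindent
{\bf Main Theorem}. {\it Every compact minimal submanifold $M^3$ of $\mathbb{S}^N(1)$ satisfies
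\begin{equation}\label{eqn:1.1}
\int_{M^3}\big(\|h\|^4+6\|\Ric_0\|^2\big)\big(\tfrac{21}4-\tau-4\Ric_{\min}\big)\,dM\ge0.
\end{equation}
Equality holds exactly when $M^3$ is totally geodesic or is the Veronese submanifold
\eqref{eqn:3.1}.}
\vskip2mm

\begin{corollary}\label{cor:1.1}
Let $M^3$ be a complete minimal submanifold of $\mathbb{S}^N(1)$. Suppose that
$$
\Ric\ge\tfrac34\qquad\text{or}\qquad\Theta^2\le\tfrac12,
$$
or, more generally, that $\tau+4\Ric_{\min}\ge\frac{21}4$. Then $M^3$ is totally geodesic or is the
Veronese submanifold. If $N\le7$, it is totally geodesic.
\end{corollary}

The Veronese submanifold attains all three bounds, so they are optimal. Corollary \ref{cor:1.1}
contains Theorems \ref{thm:1.2} and \ref{thm:1.3} and the case $n=3$ of Theorem \ref{thm:1.1}. It also
shows that the theorem of \cite{ADV} holds for all minimal three-manifolds in $\mathbb{S}^6(1)$.
Its hypotheses allow $\|h\|^2$ to be as large as $\frac{15}4$. This lies beyond the first gap for
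$\|h\|^2$ treated in \cite{GJL}, since the Clifford hypersurface has $\|h\|^2=3$.

The Ricci bound extends to parallel mean curvature, a case studied in dimension three by Cheng and
Jiang \cite{CJ}.

\begin{corollary}\label{cor:1.2}
Let $M^3$ be a complete submanifold of $\mathbb{R}^N$ $(c=0)$ or of $\mathbb{S}^N(1)$ $(c=1)$ with
parallel mean curvature vector $H=\frac13\tr h$. If $\Ric\ge\frac34(c+|H|^2)>0$, then $M^3$ is a round
sphere, or is the Veronese submanifold of an $8$-sphere of radius $(c+|H|^2)^{-1/2}$.
\end{corollary}

\begin{remark}
We combine Simons' formula, weighted by $\|h\|^2$, with an integral identity for $\nabla\Ric$. This
strategy is due to Hu, Sun and Yin \cite{HSY}. It was applied to Legendrian submanifolds by Luo, Sun and Yin
\cite{LSY}, and a related identity for hypersurfaces was used by Peng and Terng \cite{PT}. The estimates in
\cite{HSY,LSY} use the fact that $h$ is a symmetric cubic form. What allows us to drop this is a sharp
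bound for the Cotton tensor of an arbitrary minimal three-manifold (Lemma \ref{lem:4.3}), together with the
algebraic Lemma \ref{lem:4.5}. They lead to an inequality finer than \eqref{eqn:1.1}, whose equality cases
are determined in Theorem \ref{thm:4.1}.
\end{remark}

\begin{remark}
The Clifford hypersurface, the Veronese submanifold and the Berger sphere of \cite{DVV} have
$(\tau,\Ric_{\min})=(3,0)$, $(\frac94,\frac34)$ and $(\frac{23}8,\frac18)$, respectively. Thus
$\tau+\Ric_{\min}=3$ for all three. We do not know whether these and the totally geodesic sphere are
the only compact examples with $\tau+\Ric_{\min}\ge3$.
\end{remark}

\section{The unit sphere and its three-dimensional minimal submanifolds}\label{sect:2}

Let $x:M^3\to\mathbb{S}^N(1)\subset\mathbb{R}^{N+1}$ be a minimal immersion with induced metric $g$. Latin
indices run from $1$ to $3$ and Greek indices from $4$ to $N$. Take a local orthonormal frame with $e_i$
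tangent and $e_\alpha$ normal, and let $\omega_i$ be dual to $e_i$. The structure equations are
\begin{equation}\label{eqn:2.1}
\left\{
\begin{aligned}
&dx=\sum\omega_ie_i,\qquad
de_i=\sum\omega_{ij}e_j+\sum h^\alpha_{ij}\omega_je_\alpha-\omega_ix,\\
&de_\alpha=-\sum h^\alpha_{ij}\omega_je_i+\sum\omega_{\alpha\beta}e_\beta,\\
&d\omega_i=\sum\omega_{ij}\wedge\omega_j,\qquad
d\omega_{ij}=\sum\omega_{ik}\wedge\omega_{kj}-\tfrac12\sum R_{ijkl}\,\omega_k\wedge\omega_l,
\end{aligned}
\right.
\end{equation}
where $R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}
+\sum_\alpha(h^\alpha_{ik}h^\alpha_{jl}-h^\alpha_{il}h^\alpha_{jk})$. The components of $\nabla h$ are given by
\begin{equation}\label{eqn:2.2}
\sum h^\alpha_{ijk}\omega_k=dh^\alpha_{ij}+\sum h^\alpha_{kj}\omega_{ki}+\sum h^\alpha_{ik}\omega_{kj}
+\sum h^\beta_{ij}\omega_{\beta\alpha}.
\end{equation}
Put $A_\alpha=(h^\alpha_{ij})$ and $T_\alpha=(h^\alpha_{ijk})$, and define $A_\xi$ and $T_\xi$ for any normal
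vector $\xi$ by linearity. By minimality and the Codazzi equation, these tensors are totally symmetric and
trace-free. The squared norm of a tensor is the sum of the squares of all its components. We use the notation
$$
\sigma=\sum_\alpha A_\alpha^2,\qquad s=\tr\sigma=\|h\|^2,\qquad\rho=\sigma-\tfrac s3g,
$$
$$
E=\tr\rho^2,\qquad C=\tr\rho^3,\qquad\Sigma=\sum_{\alpha,\beta}\langle A_\alpha,A_\beta\rangle^2.
$$
The Gauss equation and the contracted Bianchi identity give
\begin{equation}\label{eqn:2.3}
\Ric=2g-\sigma,\qquad\tau=6-s,\qquad\Ric_0=-\rho,\qquad\sum_j\sigma_{ij,j}=\tfrac12s_{,i}.
\end{equation}
If $\sigma_1$ denotes the largest eigenvalue of $\sigma$, then
\begin{equation}\label{eqn:2.4}
\tfrac{21}4-\tau-4\Ric_{\min}=s+4\sigma_1-\tfrac{35}4.
\end{equation}

A trace-free symmetric $3\times3$ matrix $A$ satisfies $|Ae_1|^2\le\frac23\|A\|^2$, with equality only for
multiples of $\diag(2,-1,-1)$. Therefore
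\begin{equation}\label{eqn:2.5}
\sigma_1\le\tfrac23s,\qquad\text{and}\quad\sigma_1=\tfrac23s\ \text{ implies }\ \Sigma=s^2.
\end{equation}

We need two standard formulas. The first is Simons' formula, written in a form special to dimension three.

\begin{lemma}[\cite{Si,CDK}]\label{lem:2.1}
Every minimal submanifold $M^3$ of $\mathbb{S}^N(1)$ satisfies
\begin{equation}\label{eqn:2.6}
\tfrac12\Delta s=\|\nabla h\|^2+3s-s^2-6E+\Sigma.
\end{equation}
\end{lemma}
\begin{proof}
The usual form is $\frac12\Delta s=\|\nabla h\|^2+3s-\Sigma-\sum\|[A_\alpha,A_\beta]\|^2$. Trace-free
symmetric $3\times3$ matrices satisfy $\tr A^4=\frac12\|A\|^4$. Polarization gives
$4\tr(A^2B^2)+2\tr(ABAB)=\|A\|^2\|B\|^2+2\langle A,B\rangle^2$, and hence
$$
\|[A,B]\|^2=6\tr(A^2B^2)-\|A\|^2\|B\|^2-2\langle A,B\rangle^2.
$$
Thus $\sum\|[A_\alpha,A_\beta]\|^2=6\|\sigma\|^2-s^2-2\Sigma=s^2+6E-2\Sigma$.
\end{proof}

The second follows from two integrations by parts and the Ricci identity.

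\begin{lemma}[{see \cite[(2.3)]{LSY}}]\label{lem:2.2}
Let $\phi$ be a symmetric $2$-tensor field on a compact Riemannian manifold. At each point let $\phi_i$ be its
eigenvalues, and let $K_{ij}$ be the sectional curvatures of the coordinate planes of an orthonormal eigenbasis. Then
$$
\int\Big(\sum\phi_{ij,k}\phi_{ik,j}-|\operatorname{div}\phi|^2+\sum_{i<j}K_{ij}(\phi_i-\phi_j)^2\Big)dM=0.
$$
\end{lemma}

\section{The Veronese submanifold and two further examples}\label{sect:3}

Let $S^3$ be the unit sphere of $\mathbb{R}^4$, and regard $\mathbb{S}^8(1)$ as the unit sphere in the space of
trace-free symmetric $4\times4$ matrices. The \emph{Veronese submanifold} is the image of
\begin{equation}\label{eqn:3.1}
\Psi:S^3\to\mathbb{S}^8(1),\qquad\Psi(y)=\tfrac2{\sqrt3}\big(yy^t-\tfrac14I\big).
\end{equation}
It is an embedded $\mathbb{R}P^3$ that spans $\mathbb{R}^9$. The induced metric is $\frac83$ times the standard
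one, so $K=\frac38$. The components of $\Psi$ are spherical harmonics of degree two, so $\Delta\Psi=-3\Psi$ and
$\Psi$ is minimal. Geodesics are mapped to circles of radius $\sqrt{2/3}$, so $1+|h(u,u)|^2=\frac32$ for unit $u$.
In summary,
\begin{equation}\label{eqn:3.2}
\Ric=\tfrac34g,\qquad\tau=\tfrac94,\qquad s=\tfrac{15}4,\qquad\Theta^2=\tfrac12.
\end{equation}

Minimal isometric immersions of round spheres by harmonics of degree at most three are rigid. We need the
following case of this theorem.

\begin{lemma}[\cite{dCW}]\label{lem:3.1}
Every minimal isometric immersion of the $3$-sphere of constant curvature $\frac38$ into $\mathbb{S}^N(1)$ is
congruent to $\Psi$ followed by a totally geodesic inclusion.
\end{lemma}

Two further examples occur in Theorem \ref{thm:4.1}. Both are compact, connected, minimal and real algebraic.
\emph{Cartan's minimal hypersurface} \cite{Ca} is the zero set of the determinant on the unit sphere
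$\mathbb{S}^4(1)$ of trace-free symmetric $3\times3$ matrices. Its principal curvatures are $\sqrt3,-\sqrt3,0$, so
\begin{equation}\label{eqn:3.3}
(s,E,C,\Sigma)=(6,6,-6,36).
\end{equation}
The \emph{quadric link} is $\{z\in\mathbb{S}^5(1)\subset\mathbb{C}^3:z_1^2+z_2^2+z_3^2=0\}$. It is the preimage
under the Hopf map of the conic of Gauss curvature $2$ in $\mathbb{C}P^2(4)$. In a suitable frame, with $e_3$ along
the fibres, its shape operators are
\begin{equation}\label{eqn:3.4}
A_4=\begin{pmatrix}a&0&0\\0&-a&0\\0&0&0\end{pmatrix},\qquad
A_5=\begin{pmatrix}0&a&0\\a&0&0\\0&0&0\end{pmatrix}
\end{equation}
with $a=1$. Hence
\begin{equation}\label{eqn:3.5}
(s,E,C,\Sigma)=\big(4,\tfrac83,-\tfrac{16}9,8\big),
\end{equation}
and $\|\nabla h\|^2=12$ by \eqref{eqn:2.6}.

\section{Lemmas and Proof of the Main Theorem}\label{sect:4}

Let $M^3$ be a minimal submanifold of $\mathbb{S}^N(1)$. Fix a local orientation, with volume form
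$\varepsilon_{ijk}$, and put
$$
W_{ij}=\sum_{k,l}\varepsilon_{ikl}\,\sigma_{jl,k},\qquad\Gamma_{ij}=\tfrac12(W_{ij}+W_{ji}).
$$
Up to sign, $\Gamma$ is the Cotton--York tensor of $g$, and $\|\Gamma\|$ does not depend on the orientation.
Our first lemma is an intrinsic version of \cite[Lemma 3.2]{HSY}.

\begin{lemma}\label{lem:4.1}
The function $D=\sum\sigma_{ij,k}\sigma_{ik,j}$ satisfies $D\ge\frac9{40}|\nabla s|^2-\frac13\|\Gamma\|^2$.
\end{lemma}
\begin{proof}
Let $Z_{ijk}=\frac13(\sigma_{ij,k}+\sigma_{jk,i}+\sigma_{ki,j})$. Expanding the squares gives
$\|Z\|^2=\frac13(\|\nabla\sigma\|^2+2D)$ and $\|W\|^2=\|\nabla\sigma\|^2-D$, so
$$
D=\|Z\|^2-\tfrac13\|W\|^2.
$$
By \eqref{eqn:2.3}, $\sum_iZ_{iik}=\frac23s_{,k}$. The Cauchy--Schwarz inequality gives
$(\sum_iZ_{iik})^2\le\frac53(Z_{kkk}^2+3\sum_{i\ne k}Z_{iik}^2)$, and summing over $k$ we get
$\|Z\|^2\ge\frac4{15}|\nabla s|^2$. Again by \eqref{eqn:2.3},
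$\sum_{i,j}\varepsilon_{kij}W_{ij}=-\frac12s_{,k}$, so $\|W\|^2=\|\Gamma\|^2+\frac18|\nabla s|^2$.
The lemma follows, since $\frac4{15}-\frac1{24}=\frac9{40}$.
\end{proof}

To estimate $\Gamma$ we split it over the normal directions. For a trace-free symmetric $2$-tensor $A$ and a
trace-free symmetric $3$-tensor $T$ on oriented $\mathbb{R}^3$, let $\Gamma(A,T)$ be the symmetric part of the
matrix with entries $\sum_{k,l,m}\varepsilon_{ikl}T_{jkm}A_{ml}$. We have
$\sigma_{jl,k}=\sum(h^\alpha_{jmk}h^\alpha_{ml}+h^\alpha_{jm}h^\alpha_{mlk})$, and the second term is symmetric
in $k,l$. Therefore
\begin{equation}\label{eqn:4.1}
\Gamma=\sum_\alpha\Gamma(A_\alpha,T_\alpha).
\end{equation}

\begin{lemma}\label{lem:4.2}
We have $\|\Gamma(A,T)\|^2\le\frac12\|A\|^2\|T\|^2$. If equality holds and $A\ne0$, there is a positive orthonormal
basis in which $A=\diag(a_1,a_2,a_3)$ and $T_{ijk}=0$ unless $i,j,k$ are distinct. In this basis
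\begin{equation}\label{eqn:4.2}
\Gamma(A,T)=T_{123}\diag(a_3-a_2,\ a_1-a_3,\ a_2-a_1).
\end{equation}
\end{lemma}
\begin{proof}
Diagonalize $A$ in a positive orthonormal basis. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, put
$$
d_k=a_j-a_i,\qquad p_k=T_{iik}+T_{jjk}=-T_{kkk},\qquad m_k=T_{jjk}-T_{iik},
$$
and $q_k=\frac52p_k^2+\frac32m_k^2$. Then
$$
\|T\|^2=6T_{123}^2+\sum_kq_k,\qquad\sum_kd_k^2=3\|A\|^2,\qquad
\|A\|^2=\tfrac32a_k^2+\tfrac12d_k^2\ \text{ for each }k.
$$
The definition of $\Gamma(A,T)$, together with $d_i+d_j=-d_k$ and $d_i-d_j=3a_k$, gives
$$
\Gamma(A,T)_{kk}=d_kT_{123},\qquad
2\,\Gamma(A,T)_{ij}=d_iT_{jjk}+d_jT_{iik}=-\tfrac12d_kp_k+\tfrac32a_km_k.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:4.3}
4\,\Gamma(A,T)_{ij}^2\le\big(\tfrac1{10}d_k^2+\tfrac32a_k^2\big)q_k=\big(\|A\|^2-\tfrac25d_k^2\big)q_k.
\end{equation}
Adding up all entries, we obtain
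$$
\|\Gamma(A,T)\|^2\le\tfrac12\|A\|^2\|T\|^2-\tfrac15\sum_kd_k^2q_k.
$$

Suppose that equality holds in the lemma and $A\ne0$. If all $q_k$ vanish, the basis is as required. Otherwise we
may assume $q_3\ne0$. Then $d_3=0$, so $d_1=-d_2\ne0$ and $q_1=q_2=0$. Equality in \eqref{eqn:4.3} gives $p_3=0$.
Hence the cubic form of $T$ is $y_3$ times a harmonic quadratic form in $y_1,y_2$. A rotation of $e_1,e_2$ leaves
$A$ unchanged and turns this cubic form into a multiple of $y_1y_2y_3$.
\end{proof}

\begin{lemma}\label{lem:4.3}
In every codimension,
\begin{equation}\label{eqn:4.4}
2\|\Gamma\|^2\le s\|\nabla h\|^2.
\end{equation}
Suppose that equality holds at a point where $s\|\nabla h\|^2\ne0$. Then for every unit normal vector $\xi$ at that
point, the pair $(A_\xi,T_\xi)$ gives equality in Lemma \ref{lem:4.2}, and
\begin{equation}\label{eqn:4.5}
s\|T_\xi\|^2=\|A_\xi\|^2\|\nabla h\|^2,\qquad s\,\Gamma(A_\xi,T_\xi)=\|A_\xi\|^2\,\Gamma.
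\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eqn:4.1} and Lemma \ref{lem:4.2},
$$
\|\Gamma\|\le\sum_\alpha\|\Gamma(A_\alpha,T_\alpha)\|\le\tfrac1{\sqrt2}\sum_\alpha\|A_\alpha\|\,\|T_\alpha\|
\le\tfrac1{\sqrt2}\|h\|\,\|\nabla h\|.
$$
This holds for every orthonormal normal basis, in particular for one containing $\xi$. Equality in the last step
gives the first relation in \eqref{eqn:4.5}. Equality in the first step says that $\Gamma(A_\xi,T_\xi)$ is a
nonnegative multiple of $\Gamma$, and equality in the middle step determines the multiple.
\end{proof}

We now introduce the function
\begin{equation}\label{eqn:4.6}
F=(s-3)(s^2+6E)+3sE+18C-s\Sigma.
\end{equation}

\begin{lemma}\label{lem:4.4}
If $M^3$ is compact, then
\begin{equation}\label{eqn:4.7}
\int_{M^3}F\,dM\ge\int_{M^3}\Big(\tfrac7{20}|\nabla s|^2+s\|\nabla h\|^2-2\|\Gamma\|^2\Big)dM\ge0.
\end{equation}
\end{lemma}
\begin{proof}
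Multiplying \eqref{eqn:2.6} by $s$ and integrating by parts, we get
\begin{equation}\label{eqn:4.8}
\int\big(s^3+6sE-s\Sigma-3s^2\big)dM=\int\big(s\|\nabla h\|^2+\tfrac12|\nabla s|^2\big)dM.
\end{equation}
Let $\rho_1,\rho_2,\rho_3$ be the eigenvalues of $\rho$. In an orthonormal eigenbasis, for distinct $i,j,k$,
$$
K_{ij}=\tfrac\tau2-\Ric(e_k,e_k)=1-\tfrac s6+\rho_k,\qquad(\rho_i-\rho_j)^2=2E-3\rho_k^2.
$$
Hence $6\sum_{i<j}K_{ij}(\rho_i-\rho_j)^2=18E-3sE-18C$. Lemma \ref{lem:2.2} for $\phi=\sigma$ and
\eqref{eqn:2.3} give
\begin{equation}\label{eqn:4.9}
\int\big(3sE+18C-18E\big)dM=\int\big(6D-\tfrac32|\nabla s|^2\big)dM.
\end{equation}
The sum of \eqref{eqn:4.8} and \eqref{eqn:4.9} is
\begin{equation}\label{eqn:4.10}
\int F\,dM=\int\big(s\|\nabla h\|^2+6D-|\nabla s|^2\big)dM.
\end{equation}
Now apply Lemmas \ref{lem:4.1} and \ref{lem:4.3}.
\end{proof}

Next we bound $F$ from above in terms of the Ricci tensor alone.

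\begin{lemma}\label{lem:4.5}
At every point,
\begin{equation}\label{eqn:4.11}
F\le\tfrac{12}{35}(s^2+6E)\big(s+4\sigma_1-\tfrac{35}4\big),
\end{equation}
and equality implies $\rho=0$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eqn:4.12}
\Sigma\ge\tfrac15s^2+\tfrac{12}7E.
\end{equation}
On the five-dimensional space of trace-free symmetric matrices, define self-adjoint operators $\mathcal A$ and
$\mathcal L$ by
$$
\langle\mathcal AB,B\rangle=\sum_\alpha\langle A_\alpha,B\rangle^2,\qquad
\langle\mathcal LB,B\rangle=\tr(\rho B^2).
$$
Then $\tr\mathcal A=s$, $\tr\mathcal A^2=\Sigma$ and $\tr(\mathcal{AL})=\tr(\rho\sigma)=E$. Diagonalize $\rho$.
The three elementary off-diagonal symmetric matrices are eigenvectors of $\mathcal L$, with eigenvalues
$-\frac12\rho_k$. On the diagonal matrices, $\mathcal L$ is the compression of $\diag(\rho_1,\rho_2,\rho_3)$ to the
plane $(1,1,1)^\perp$, which has trace $0$ and squared norm $\frac13E$. So $\tr\mathcal L=0$ and
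$\tr\mathcal L^2=\frac14E+\frac13E=\frac7{12}E$. Bessel's inequality for $\mathcal A$ with respect to the orthogonal
pair $\mathrm{Id},\mathcal L$ is \eqref{eqn:4.12}. (If $E=0$, we use $\mathrm{Id}$ alone.)

Let $r=\sigma_1-\frac s3$ be the largest eigenvalue of $\rho$. The middle eigenvalue lies in $[-\frac r2,r]$,
and $C=3\det\rho$. Together with \eqref{eqn:2.5}, this gives
$$
0\le r\le\tfrac s3,\qquad\tfrac32r^2\le E\le6r^2,\qquad C=3r^3-\tfrac32rE.
$$
The right side of \eqref{eqn:4.11} is $(s^2+6E)(\frac45s+\frac{48}{35}r-3)$. Subtracting $F$ from it leaves
\begin{equation}\label{eqn:4.13}
s\big(\Sigma-\tfrac15s^2-\tfrac{12}7E\big)+\tfrac3{35}P,
\end{equation}
where
$$
P=16r(s^2+6E)-29sE-210C=16rs^2-630r^3+(411r-29s)E.
$$
For fixed $r$ and $s$, the last expression is affine in $E$. At the ends of the interval $[\frac32r^2,6r^2]$ it
takes the values
$$
\tfrac12r(s-3r)(32s+9r)\qquad\text{and}\qquad r\,(16s^2-174rs+1836r^2).
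$$
Since $174^2<4\cdot16\cdot1836$, both are nonnegative, and both are positive if $0<r<\frac s3$. This proves
\eqref{eqn:4.11}, with strict inequality for $0<r<\frac s3$. If $r=\frac s3>0$, then all $A_\alpha$ are multiples of
$\diag(2,-1,-1)$. In that case $\Sigma=s^2$ and $E=\frac16s^2$, so the first term of \eqref{eqn:4.13} is positive.
Equality therefore requires $r=0$, that is, $\rho=0$.
\end{proof}

The normal curvature enters through the following estimate.

\begin{lemma}\label{lem:4.6}
At every point, $s+4\sigma_1\le\frac{35}2\Theta^2$.
\end{lemma}
\begin{proof}
Choose $e_1$ with $\sigma(e_1,e_1)=\sigma_1$. The mean of $u_{i_1}\cdots u_{i_6}$ over the unit sphere of
$\mathbb{R}^3$ is $\frac1{105}$ times the sum, over the fifteen pairings of the indices, of the products of
Kronecker symbols. As the $A_\alpha$ are trace-free, the mean of $u_1^2\,|h(u,u)|^2$ is $\frac1{105}(2s+8\sigma_1)$.
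This is at most the mean of $u_1^2\,\Theta^2$, which is $\frac13\Theta^2$.
\end{proof}

\vskip2mm
\noindent{\bf Proof of the Main Theorem.}
By \eqref{eqn:2.3}, \eqref{eqn:2.4} and Lemma \ref{lem:4.5}, the integrand of \eqref{eqn:1.1} is at least
$\frac{35}{12}F$. So \eqref{eqn:1.1} follows from Lemma \ref{lem:4.4}.

Suppose that equality holds. Then $\int F\,dM=0$, so $s$ is constant by \eqref{eqn:4.7} and \eqref{eqn:4.4}.
Moreover \eqref{eqn:4.11} is an equality everywhere, so $\rho=0$. The integrand of \eqref{eqn:1.1} is now the
constant $\frac73s^2(s-\frac{15}4)$, and hence $s=0$ or $s=\frac{15}4$. In the first case $M^3$ is totally geodesic.
In the second it has constant curvature $1-\frac s6=\frac38$, and Lemma \ref{lem:3.1} applied to its universal cover
shows that it is the Veronese submanifold. Conversely, the integrand vanishes for a totally geodesic submanifold and, by
\eqref{eqn:3.2}, for the Veronese submanifold.\qed

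\vskip2mm
\noindent{\bf Proof of Corollary \ref{cor:1.1}.}
If $\Ric\ge\frac34$, then $\tau+4\Ric_{\min}\ge7\Ric_{\min}\ge\frac{21}4$. If $\Theta^2\le\frac12$, the same bound
follows from Lemma \ref{lem:4.6} and \eqref{eqn:2.4}. So assume $\tau+4\Ric_{\min}\ge\frac{21}4$. By \eqref{eqn:2.4} and
\eqref{eqn:2.5}, $\frac{11}2\sigma_1\le\frac{35}4$, which means $\Ric\ge\frac9{22}$. Thus $M^3$ is compact by Myers'
theorem. The integrand of \eqref{eqn:1.1} is nonpositive, so equality holds there and the Main Theorem applies.
The Veronese submanifold spans $\mathbb{R}^9$, so it does not occur for $N\le7$.\qed

\vskip2mm
\noindent{\bf Proof of Corollary \ref{cor:1.2}.}
We reduce to the minimal case, as Xu and Gu \cite{XG} did for Ejiri's theorem. By Myers' theorem $M^3$ is compact.
A submanifold of $\mathbb{S}^N(1)$ with parallel mean curvature vector $H$ has parallel mean curvature vector
$H-x$ in $\mathbb{R}^{N+1}$. After scaling, we may therefore assume $c=0$ and $|H|=1$.

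Write $A_H=I+B$. Then $B$ is a trace-free Codazzi tensor. Let $b_1\ge b_2\ge b_3$ be its eigenvalues, with eigenbasis
$e_1,e_2,e_3$. The hypothesis and the Gauss equation give
$$
\tfrac34\le\Ric(e_i,e_i)\le3(1+b_i)-(1+b_i)^2\le\tfrac94.
$$
For distinct $i,j,k$, put $c_i=(b_i-b_j)(b_i-b_k)=3b_i^2-\frac12\|B\|^2$. Then $c_1,c_3\ge0$,
$c_2\ge-\frac12\|B\|^2$ and $\sum c_i=\frac32\|B\|^2$. Hence
$$
\sum_{i<j}K_{ij}(b_i-b_j)^2=\sum_ic_i\Ric(e_i,e_i)\ge\big(\tfrac34\cdot\tfrac32-\tfrac32\cdot\tfrac12\big)\|B\|^2
=\tfrac38\|B\|^2.
$$
Lemma \ref{lem:2.2} gives $\int(\|\nabla B\|^2+\frac38\|B\|^2)\,dM\le0$, so $B=0$. It follows that $x+H$ is constant,
and $M^3$ is minimal in the unit sphere centred at that point. Now apply Corollary \ref{cor:1.1}.\qed

\vskip2mm
We close by determining when the finer inequality $\int F\,dM\ge0$ is an equality. Unlike Simons' inequality, it is
also sharp for two submanifolds whose second fundamental form is not parallel.

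\begin{theorem}\label{thm:4.1}
Every compact minimal submanifold $M^3$ of $\mathbb{S}^N(1)$ satisfies
$$
\int_{M^3}\big\{(s-3)(s^2+6E)+3sE+18C-s\Sigma\big\}\,dM\ge0.
$$
Equality holds exactly in the following cases:
\begin{enumerate}
\item[(a)] $\nabla h=0$;
\item[(b)] $M^3$ is Cartan's minimal hypersurface of a great $\mathbb{S}^4(1)$;
\item[(c)] $M^3$ is the quadric link in a great $\mathbb{S}^5(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The inequality is Lemma \ref{lem:4.4}. Equality holds in case (a) by \eqref{eqn:4.10}. In cases (b) and (c),
$F=0$ by \eqref{eqn:3.3} and \eqref{eqn:3.5}.

Conversely, suppose that equality holds and $\nabla h\not\equiv0$. By \eqref{eqn:4.7}, $s$ is a positive constant and
\eqref{eqn:4.4} is an equality everywhere. Let $N_1$ denote the span of the values of $h$ at a point. Choose a small
connected open set $U$ on which $\nabla h\ne0$ and $\dim N_1$ is constant. It suffices to show that an open part of $x(U)$ lies in a
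copy of one of the two models. Indeed, $x$ is real analytic and the models are algebraic, so $x$ then maps all of
$M^3$ into the model, and it is a covering map by compactness.

On $U$ we have $\Gamma\ne0$. By \eqref{eqn:4.5}, $T_\xi=0$ for $\xi\perp N_1$. By \eqref{eqn:2.2}, $N_1$ is then
parallel in the normal bundle. By \eqref{eqn:2.1}, the space $\mathbb{R}x\oplus TM^3\oplus N_1$ is constant on $U$,
so we may take $N_1$ to be the whole normal bundle. By \eqref{eqn:4.2} and \eqref{eqn:4.5},
\begin{equation}\label{eqn:4.14}
[A_\xi,\Gamma]=0,\qquad\langle A_\xi,\Gamma\rangle=0\qquad\text{for all }\xi\in N_1.
\end{equation}

\emph{Case 1: $\dim N_1=1$.} At each point, Lemma \ref{lem:4.2} provides an eigenbasis of $A_4$ in which all
$h^4_{iik}$ vanish. Hence $\tr A_4^2$ and $\tr A_4^3$ are constant, and $x(U)$ is a minimal isoparametric hypersurface
of $\mathbb{S}^4(1)$. As $\nabla h\ne0$, it has three distinct principal curvatures. By \cite{Ca}, it is an open
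part of Cartan's minimal hypersurface.

\emph{Case 2: $\dim N_1\ge2$.} If $\Gamma$ had three distinct eigenvalues, the trace-free symmetric solutions of
\eqref{eqn:4.14} would form a line. So $\Gamma$ is a multiple of $\diag(1,1,-2)$ in a suitable frame, and the solutions
are the trace-free symmetric matrices that annihilate $e_3$. Thus $\dim N_1=2$, and $\xi\mapsto A_\xi$ maps $N_1$ onto
this plane of matrices. In particular the normal curvature does not vanish.

By Lemma \ref{lem:4.2}, $\langle A_\xi,T_\xi(X,\cdot,\cdot)\rangle=0$ for all $\xi$ and all tangent vectors $X$.
So the quadratic form $\xi\mapsto\|A_\xi\|^2$ on $N_1$ is parallel. It therefore commutes with the normal curvature, and
must be a multiple of the metric. Consequently, each orthonormal basis $e_1,e_2$ of $e_3^\perp$ determines an
orthonormal basis $e_4,e_5$ of $N_1$ for which \eqref{eqn:3.4} holds, with the constant $a=\frac12\sqrt s$.

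We apply Lemma \ref{lem:4.2} to $A_4$ in the basis $e_1,e_2,e_3$, and to $A_5$ in the basis obtained by rotating $e_1,e_2$
through $\frac\pi4$. Since $\Gamma(A_4,T_4)=\Gamma(A_5,T_5)$ by \eqref{eqn:4.5}, there is a function $\nu$ such that
$$
h^4_{123}=h^5_{223}=-h^5_{113}=\nu a,
$$
and all components not obtained from these by symmetry vanish. Substituting into \eqref{eqn:2.2} gives
\begin{equation}\label{eqn:4.15}
\omega_{13}=\nu\omega_2,\qquad\omega_{23}=-\nu\omega_1,\qquad\omega_{45}=2\omega_{12}-\nu\omega_3.
\end{equation}
Here $\|\nabla h\|^2=3\nu^2s$, $E=\frac16s^2$ and $\Sigma=\frac12s^2$. Thus \eqref{eqn:2.6} reads $s=2+2\nu^2$, and
$\nu$ is constant. Differentiating the first equation of \eqref{eqn:4.15} with \eqref{eqn:2.1}, we get
$$
-\nu\,\omega_{12}\wedge\omega_1-\omega_1\wedge\omega_3=-\nu\,\omega_{12}\wedge\omega_1-\nu^2\,\omega_1\wedge\omega_3.
$$
Hence $\nu^2=1$, $s=4$ and $a=1$. Replacing $e_3$ by $-e_3$ if necessary, we have $\nu=1$.

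As the point moves in $U$ and $e_1,e_2$ rotate, the frames $(x,e_1,\dots,e_5)$ form a four-dimensional immersed
submanifold of $O(6)$, with coframe $\omega_1,\omega_2,\omega_3,\omega_{12}$. By \eqref{eqn:3.4} and \eqref{eqn:4.15},
the remaining entries of the Maurer--Cartan form are fixed constant combinations of these four. So the frames form
an integral manifold of a fixed left-invariant distribution of rank four. The same is true for the quadric link,
since it gives equality and has $\nabla h\ne0$ and $\dim N_1=2$. After a left translation the two integral manifolds
share a point, and hence coincide near it. This gives case (c).
\end{proof}

\end{document}
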